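# Spectrum of the Neural Tangent Kernel of deep networks with as many samples as parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a feed-forward network of arbitrary fixed depth, with proportional widths and Gaussian weights and inputs, when the number $n$ of samples is proportional to the number $p$ of parameters. The activations may be ReLU. We determine the limiting spectral distribution of the Neural Tangent Kernel and the limit of its smallest eigenvalue, which is positive exactly when $\lim n/p<1$. We also obtain the limiting test error of the associated ridge regression. The limits are described by a tensor product of the forward and backward passes of an explicit linear network.

## 1. Introduction

At first order, training a neural network by gradient descent is a linear regression whose features are the gradients of the output with respect to the weights. The Gram matrix of these features is the Neural Tangent Kernel (NTK) of [JGH18], and their second moment matrix is the Fisher matrix. The smallest eigenvalue of the NTK decides whether the linearized network can fit arbitrary labels in a stable way. This is impossible when $n>p$, so the critical regime is $n\asymp p$. For layers of width of order $d$, this means $n\asymp d^2$.

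The spectrum of the Fisher matrix was studied for one hidden layer in [PW18]. For deep networks, the spectrum of the NTK was found in [FW20] when $n\asymp d$, and [AP20] computed the test error for one hidden layer on the same scale. In the critical regime, the limiting spectral distribution was obtained in [BP25], for one hidden layer. To our knowledge it was not known for any deeper network.

Lower bounds on the smallest eigenvalue form a second line of work. For one hidden layer, [MZ22] requires $p$ to exceed $n$ by a power of $\log n$. For deep ReLU networks, [NMM21] requires a layer wider than $n$. The requirement was reduced to $p\ge n(\log n)^C$ in [BAM22], for deep networks with smooth activations. The exact threshold for deep networks was left open, as was the case of deep ReLU networks of width much smaller than $n$.

Our main results, Theorems 6.2 and 6.3, answer these questions at every depth. First, the spectral distribution of the NTK has an explicit deterministic limit. Secondly, the smallest eigenvalue converges to the left edge of this limit, so that $(1+\varepsilon)n$ parameters suffice to keep it away from zero. Finally, we compute the test error for isotropic random targets. Its ridgeless limit diverges precisely at $n/p\to1$. We only treat Gaussian inputs, and we give no rate of convergence.

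The strategy comes from the study of the Conjugate Kernel in [Cho23], which builds on [FW20]; see also [SCDL23]. One conditions so as to obtain a sample covariance matrix with independent concentrated vectors. One then linearizes their covariance with Hermite polynomials, the terms of degree at least two acting as white noise. Two difficulties arise here, and their solutions may be useful elsewhere.

The first is that the backward pass reuses the weights of the forward pass, so the layers cannot be treated one at a time. Theorem 4.3 proves the linearization at fixed weights nonetheless. It relies on Gaussian integration by parts in the style of [NP12]. A similar whiteness of residuals was proposed for recurrent networks in [SH25], and derived by the cavity method in [Cla26].

The second is that gradients do not satisfy the Frobenius norm concentration of quadratic forms used in [FMPW26]. Theorem 3.4 locates the smallest eigenvalue under a much weaker hypothesis in spectral norm. Its proof combines the sample-by-sample interpolation of [CM24], the barrier method of [BSS12, CT18], and high moments of resolvents as in [BBvH23].

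### 1.1. Overview of the article

Section 2 gathers tools on Gaussian matrices and vectors. Section 3 treats general sample covariance matrices. Section 4 defines the network and linearizes its signals. Section 5 deduces the spectrum of the Fisher matrix, and Section 6 contains the results on the NTK.

### 1.2. General notations and definitions

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, spectral and Frobenius norms. The trace of a square matrix is $\operatorname{Tr}$, and $\operatorname{tr}$ is the trace divided by the size. The empirical spectral distribution of $M$ is $\mu_M$. The letter $C$ denotes constants independent of the dimensions. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-D})$ for every $D$.

## 2. Technical tools

### 2.1. Words in the weight matrices

Fix $L\ge1$ and widths $d=d_0,d_1,\dots,d_L$, with $d\to\infty$ and each $d_l/d$ converging in $(0,\infty)$. Let $W_l\in\mathbb R^{d_l\times d_{l-1}}$ be independent, with i.i.d. $\mathcal N(0,1/d_{l-1})$ entries, and let $W_l^\dagger=(d_{l-1}/d_l)^{1/2}W_l^\top$. We call $W_l$ and $W_l^\dagger$ *letters*, each being the *reverse* of the other.

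A *word* is a product $X=M_kD_{k-1}\cdots D_1M_1$ of composable letters $M_j$ and diagonal matrices $D_j$. Its *defect* is the sum of $|\operatorname{tr}D_j|$ over the $j$ such that $M_{j+1}$ is the reverse of $M_j$.

**Lemma 2.1.** *Almost surely the $\|W_l\|$ are bounded, and the following holds for every fixed choice of letters. The estimates are uniform over all diagonal matrices of norm at most $1$, which may therefore depend on the weights.*

1. *$\operatorname{tr}(D_kM_k\cdots D_1M_1)$ equals, up to $o(1)$, a fixed polynomial in the normalized traces of products of the $D_j$.*
2. *Let $X,X'$ be words between the same two layers, with defects at most $\varepsilon$. Then*
$$\operatorname{tr}(DXX'^\top)=\mathbf 1_{\{X,X'\text{ have the same letters}\}}\operatorname{tr}D\prod_j\operatorname{tr}(D_jD_j')+O(\varepsilon)+o(1).$$

*Proof.* Take first deterministic diagonal matrices. By Wick's formula (see [MS17]), the expected trace is, up to $O(1/d)$, a sum over the non-crossing pairings that match each letter with a reverse letter. A pairing cuts the disc into faces. Its contribution is a ratio of dimensions times the product, over the faces, of the normalized trace of the diagonal matrices lying in that face.

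On the set $\{\max_l\|W_l\|\le C\}$, whose complement has exponentially small probability, the trace is $Cd^{-1/2}$-Lipschitz in Frobenius norm. A Lipschitz extension deviates from its mean by $t$ with probability at most $2e^{-t^2d^2/C}$. A $t$-net of the diagonal matrices in spectral norm has only $e^{O(d)}$ points. A union bound and the Borel–Cantelli lemma prove (1).

The faces of a pairing form a tree. A leaf contains a single diagonal matrix, placed between a letter and its reverse. In (2), a leaf inside $X$ or $X'$ contributes $O(\varepsilon)$. If there is no such leaf, the only leaves are $D$ and the junction of $X$ with $X'^\top$. The tree is then a path, and the pairing matches $X$ with $X'$ letter by letter. This gives the stated term. ∎

**Corollary 2.2.** *Let $X_1,X_2$ have the same letters, and likewise $Y_1,Y_2$. Suppose that these four words start at layer $0$ and have defects at most $\varepsilon$. Put $A_j=X_jY_j^\top$. Put $A_j^\circ=A_j-(\operatorname{tr}A_j)I$ if $X_j$ and $Y_j$ have the same letters, and $A_j^\circ=A_j$ otherwise. The following quantities are $d\,(O(\varepsilon)+o(1))$:*

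1. *$\|\operatorname{diag}A_1-(\operatorname{tr}A_1)I\|_F^2$, when $X_1$ and $Y_1$ end in the same layer;*
2. *$\operatorname{Tr}(DA_1^\circ D'A_2^{\circ\top})$, for bounded diagonal $D,D'$ with $|\operatorname{tr}D|,|\operatorname{tr}D'|\le\varepsilon$.*

*Proof.* For (1), apply Lemma 2.1(2) to the traceless matrix $D=\operatorname{diag}A_1-(\operatorname{tr}A_1)I$. For (2), write
$$\operatorname{Tr}(DA_1D'A_2^\top)=\operatorname{Tr}\big[(X_2^\top DX_1)(Y_2^\top D'Y_1)^\top\big].$$
Up to ratios of dimensions, both factors are words with defect $O(\varepsilon)$. The trace is thus negligible unless $X_j$ and $Y_j$ have the same letters. In that case Lemma 2.1(2) gives, up to the allowed error,
$$\operatorname{tr}(DA_1D'A_2^\top)=\operatorname{tr}(DD')\operatorname{tr}A_1\operatorname{tr}A_2,\qquad \operatorname{tr}(DD'A_j)=\operatorname{tr}(DD')\operatorname{tr}A_j .$$
The four terms obtained by expanding $A_1^\circ$ and $A_2^\circ$ cancel. ∎

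### 2.2. Lipschitz functions of a Gaussian vector

Let $x,x'$ be independent standard Gaussian vectors, let $x_\tau=\tau x+\sqrt{1-\tau^2}\,x'$, and let $\langle\cdot\rangle$ denote the expectation over them. For $C^1$ functions with polynomially bounded gradients, we have [NP12]
$$\operatorname{Cov}(U,V)=\int_0^1\langle\nabla U(x_\tau)\cdot\nabla V(x)\rangle\,d\tau.\tag{2.1}$$
This implies the Poincaré inequality $\operatorname{Var}U\le\langle|\nabla U|^2\rangle$. If a vector $Y$ is a $C$-Lipschitz function of $x$, then $\|\operatorname{Cov}Y\|\le C^2$. Hence, for any vector $Z$,
$$\|\operatorname{Cov}(Z,Y)\|_F^2\le C^2\langle|Z|^2\rangle.\tag{2.2}$$

**Lemma 2.3.** *Let $Y\in\mathbb R^N$ be a centered $C$-Lipschitz function of $x$, and let $Y'$ be a centered Gaussian vector with the same covariance $\Sigma$. Then $\|\operatorname{Cov}(Y\otimes Y)\|=O(1)$ and*
$$\|\operatorname{Cov}(Y\otimes Y)-\operatorname{Cov}(Y'\otimes Y')\|_F^2=O(N).$$

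*Proof.* The Poincaré inequality gives $\operatorname{Var}(Y^\top AY)\le C\|A\|_F^2$, which is the first claim. The difference in the second claim is the fourth cumulant tensor $\kappa$ of $Y$.

For a symmetric 3-tensor $T$, put $U=T(Y,Y,Y)-3T(\Sigma,Y)$. Its gradient in $Y$ is $3T(YY^\top-\Sigma,\cdot)$. The Poincaré inequality and the first claim give $\operatorname{Var}U\le C\|T\|_F^2$. Since $\kappa(e_i,T)=\operatorname{Cov}(Y_i,U)$, we get $\|\kappa(e_i,\cdot)\|_F\le C$. It remains to sum over $i$. ∎

## 3. Sample covariance matrices under weak concentration

Let $g_1,\dots,g_n$ be i.i.d. copies of a vector $g\in\mathbb R^p$. Put $F=\mathbb E[gg^\top]$ and $K=(g_i\cdot g_j)_{i,j\le n}$.

**Assumptions 3.1.**

1. $n/p\to\gamma\in(0,\infty)$, and $|g|\le C$.
2. For some $c\in(0,1/4]$, $|g^\top Ag-\operatorname{Tr}FA|\le n^{-c}\|A\|$ w.o.p., uniformly in deterministic $A$.
3. $\mu_{pF}$ converges weakly to a probability measure $\mu$.

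For $m>0$, define
$$\Lambda(m)=\int\frac{t\,\mu(dt)}{1+\gamma mt}-\frac1m,\qquad \Gamma(m)=\int\frac{\gamma m^2t^2\,\mu(dt)}{(1+\gamma mt)^2}=1-m^2\Lambda'(m).\tag{3.1}$$
We write $\Lambda_n,\Gamma_n$ for the same functions built from $n/p$ and $\mu_{pF}$.

The function $1+m\Lambda(m)$ is nondecreasing, from $0$ to $(1-\mu(\{0\}))/\gamma$. So for $\lambda>0$ there is a unique $m_\lambda>0$ with $\Lambda(m_\lambda)=-\lambda$, and $\Gamma(m_\lambda)\le1-\lambda m_\lambda<1$. Moreover $\lambda_*=\sup_{m>0}\Lambda(m)$ is nonnegative, and
$$\lambda_*>0\iff\gamma<1-\mu(\{0\}).\tag{3.2}$$

### 3.1. Global law and ridge regression

The convergence of $\mu_K$ below is a form of the theorem of [BZ08]. We need the estimates in its proof.

**Proposition 3.2.** *Under Assumptions 3.1, for $\lambda>0$, all diagonal entries of $(K+\lambda)^{-1}$ equal $m_\lambda+o(1)$ w.o.p. Hence $\mu_K$ converges weakly in probability to the measure $\nu$ such that $\int(t+\lambda)^{-1}\nu(dt)=m_\lambda$ for all $\lambda>0$.*

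*Proof.* Let $m$ solve $\Lambda_n(m)=-\lambda$, so that $m\to m_\lambda$, and let $\alpha=\lambda m$. Put
$$M_k=\sum_{i\le k}g_ig_i^\top+\lambda I+(n-k)\alpha F,\qquad s_k=\operatorname{Tr}FM_k^{-1}.$$
Then $1+s_0=1/\alpha$. For $k<n$, put $R=(M_k-\alpha F)^{-1}$, $g=g_{k+1}$ and $\alpha_k=(1+g^\top Rg)^{-1}$.

We use the matrix Chernoff inequality [Tro12]. It states that a sum of independent positive semi-definite $p\times p$ matrices of norm at most $r$, with total mean $I$, dominates $I/2$ with probability at least $1-pe^{-1/(8r)}$. After conjugation by $(kF+\log^2n)^{-1/2}$, it gives $\sum_{i\le k}g_ig_i^\top+\log^2n\succeq kF/2$ w.o.p. for $k\ge n/2$. Therefore, w.o.p., for every $k<n$,
$$F\preceq\omega_kR^{-1},\qquad \omega_k=C\min\Big(\frac1{n-k},\frac{\log^2n}n\Big).\tag{3.3}$$

On this event $0\le g^\top RFRg\le C\omega_k$, and
$$s_k=\operatorname{Tr}FR-\alpha\operatorname{Tr}(FR)^2+O(\omega_k^2),\qquad s_{k+1}=\operatorname{Tr}FR-\alpha_k\,g^\top RFRg.$$
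Assumption (2) gives $\alpha_k-\alpha=O(|s_k-s_0|+n^{-c})$ w.o.p. Thus $s_{k+1}-s_k$ is a martingale increment of size $O(\omega_k)$, plus $O(\omega_k)(|s_k-s_0|+n^{-c})$.

We have $\sum\omega_k=O(\log\log n)$ and $\sum\omega_k^2=O(n^{-1}\log^4n)$. The inequalities of Azuma and Gronwall yield
$$\max_k\big(|s_k-s_0|+|\alpha_k-\alpha|\big)\le n^{-c}(\log n)^C\quad\text{w.o.p.}\tag{3.4}$$
Finally $((K+\lambda)^{-1})_{nn}=\alpha_{n-1}/\lambda$, the samples are exchangeable, and $\operatorname{tr}K\le C$ ensures tightness. ∎

Suppose now that $g_i=g(x_i)$ and $y_i=f_*(x_i)+\epsilon_i$, where the $x_i$ are i.i.d. and the $\epsilon_i$ are independent $\mathcal N(0,\sigma^2)$ noises. The target $f_*$ may be random, independent of the rest, and we assume $\mathbb Ey_1^4\le C$. Let $\mathbb K$ be the operator with kernel $g(x)\cdot g(x')$ on $L^2$ of the input law. The ridge estimator and the test error are
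$$\hat\theta=\arg\min_\theta\sum_i(y_i-g_i\cdot\theta)^2+\lambda|\theta|^2,\qquad \mathcal R(\theta)=\sigma^2+\|f_*-g\cdot\theta\|_{L^2}^2.$$

**Proposition 3.3.** *Under Assumptions 3.1, for $\lambda>0$,*
$$\mathbb E\,\mathcal R(\hat\theta)=\frac{\sigma^2+\mathbb E\|(I+nm_\lambda\mathbb K)^{-1}f_*\|_{L^2}^2}{1-\Gamma(m_\lambda)}+o(1).$$

*Proof.* We keep the previous notations. Let
$$E_k=\min_\theta\sum_{i\le k}(y_i-g_i\cdot\theta)^2+\lambda|\theta|^2+(n-k)\alpha\mathcal R(\theta).$$
Let $E_k'$ and $\theta_k$ be the minimum and the minimizer when $n-k$ is replaced by $n-k-1$. That objective equals $E_k'+(\theta-\theta_k)^\top R^{-1}(\theta-\theta_k)$. Hence, on the event (3.3),
$$E_{k+1}=E_k'+\alpha_k(y_{k+1}-g_{k+1}\cdot\theta_k)^2,\qquad E_k=E_k'+\alpha\mathcal R(\theta_k)(1+O(\omega_k)).$$

Evaluating the objective at $0$ gives $\theta_k^\top R^{-1}\theta_k\le\sum_iy_i^2+n\alpha\mathcal R(0)$. All the quantities involved thus have polynomially bounded second moments, so exceptional events are negligible. With (3.3), this bound also gives $\mathbb E\mathcal R(\theta_k)\le C\log^2n$. By (3.4), $\mathbb EE_n-\mathbb EE_0=o(n)$, which reads
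$$\tfrac1n\mathbb E\,y^\top(K+\lambda)^{-1}y=m_\lambda\big(\sigma^2+\mathbb E(f_*,(I+nm_\lambda\mathbb K)^{-1}f_*)_{L^2}\big)+o(1).$$

Both main terms have locally bounded second derivatives in $\lambda$, so we may differentiate. Since $\partial_\lambda m_\lambda=-m_\lambda^2/(1-\Gamma(m_\lambda))$, the quantity $\frac1n\mathbb E|(K+\lambda)^{-1}y|^2$ is $m_\lambda^2$ times the claimed expression.

The error at sample $i$ of the estimator trained without it is $((K+\lambda)^{-1}y)_i/((K+\lambda)^{-1})_{ii}$. Proposition 3.2 therefore gives the claim for $n-1$ samples. We conclude by applying this with $n+1$ in place of $n$. ∎

### 3.2. The smallest eigenvalue

**Theorem 3.4.** *Under Assumptions 3.1, $\lambda_{\min}(K)\to\lambda_*=\inf\operatorname{supp}\nu$ in probability.*

*Proof.* The identity $\Lambda\big(\int(t-z)^{-1}\nu(dt)\big)=z$ holds for $z<0$, and by analyticity for all $z<\inf\operatorname{supp}\nu$. Hence $\inf\operatorname{supp}\nu\le\lambda_*$. By Proposition 3.2, it remains to bound $\lambda_{\min}(K)$ from below when $\lambda_*>0$.

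Since $\Gamma$ is increasing, we can choose $m$ with $\Gamma(m)<1$ and $\Lambda(m)$ arbitrarily close to $\lambda_*$. Project $g$ onto the eigenvectors of $F$ with eigenvalue at most $C_0/n$. This preserves Assumptions (1) and (2), decreases $K$ and $\Gamma_n(m)$, and changes $\Lambda_n(m)$ by at most $\operatorname{Tr}F/(C_0m)$. So it suffices to prove that $\lambda_{\min}(K)>z$ with probability tending to one, when
$$\|F\|\le C_0/n,\qquad z:=\Lambda_n(m)\ge\varepsilon_0,\qquad\Gamma_n(m)\le1-\varepsilon_0$$
for some fixed $\varepsilon_0>0$.

Let $\alpha=mz$ and $Q=nF+\vartheta I$, and define
$$M_k=\sum_{i\le k}g_ig_i^\top-zI-(n-k)\alpha F,\qquad R_k=M_k^{-1},$$
$$s_k=\operatorname{Tr}FR_k,\qquad T_k=\tfrac1n\operatorname{Tr}(QR_k)^2,\qquad V_k=\operatorname{Tr}R_k^{2q}.$$
Then $1+s_0=-1/\alpha$ and $\alpha^2T_0=\Gamma_n(m)+O(\vartheta)$. We fix $\vartheta>0$ so that $\alpha^2T_0\le1-3\varepsilon_0/4$. We put $\varrho=n^{c/10}$ and fix an integer $q$ with $\varrho^{2q}\ge n^4$.

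Call step $k+1$ *good* if $g_{k+1}$ satisfies the inequality of Assumption (2) for $A=R_k$ and for $A=R_kQR_k$. Let $\Omega_k$ be the event that the first $k$ steps are good and that, for all $j\le k$, $M_j$ is invertible with
$$\|R_j\|\le\varrho,\qquad|s_j-s_0|\le\varrho^2n^{-c},\qquad\alpha^2T_j\le3/\varepsilon_0.\tag{3.5}$$
We show that $\mathbb P(\Omega_n)\to1$.

*One step.* We work on the event $\Omega_k'$ that $\Omega_k$ holds and step $k+1$ is good. Write $R=R_k$, $g=g_{k+1}$ and $\hat R=(M_k+\alpha F)^{-1}$. We have $\hat R=R-\alpha RFR+O(\varrho^3/n^2)$ in spectral norm, and
$$R_{k+1}=\hat R+\hat\alpha\hat Rgg^\top\hat R,\qquad \hat\alpha=\frac{-1}{1+g^\top\hat Rg}=\alpha+O(|s_k-s_0|+\varrho n^{-c}).$$
Consequently
$$R_{k+1}-R=\alpha R(gg^\top-F)R+(\hat\alpha-\alpha)Rgg^\top R+E,\tag{3.6}$$
where $E$ has trace norm $O(\varrho^3/n)$. Since $nF\preceq Q$, we also have
$$g^\top RQRg\le T_k+o(1).\tag{3.7}$$
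In particular $g^\top RFRg=O(1/n)$ and $|\hat Rg|=O(1)$.

*Control of $s_k$ and $T_k$.* From (3.6) and (3.7),
$$s_{k+1}-s_k=\xi_k+O\Big(\frac{|s_k-s_0|+\varrho n^{-c}}n\Big),\qquad T_{k+1}-T_k\le\xi_k'+\frac{\alpha^2T_k^2+o(1)}n.$$
Here $\xi_k$ and $\xi_k'$ are the terms linear in $gg^\top-F$, multiplied by $\mathbf 1_{\Omega_k}$. They are martingale increments of size $O(\varrho^3/n)$, so all their partial sums are at most $n^{-c}$ in absolute value w.o.p.

Gronwall's inequality then gives $|s_{k+1}-s_0|\le C\varrho n^{-c}$. Comparison with the equation $T'=\alpha^2T^2$ on $[0,1]$ gives $\alpha^2T_{k+1}\le2/\varepsilon_0$. The last two conditions in (3.5) therefore persist.

*Control of the norm.* By Hölder's inequality, the second derivative of $t\mapsto\operatorname{Tr}(M_k+tF)^{-2q}$ is $O(\varrho^2V_k/n^2)$ on $[0,\alpha]$. Thus
$$\operatorname{Tr}\hat R^{2q}=V_k-2q\alpha\operatorname{Tr}F\hat R^{2q+1}+O(V_k/n).$$
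Next expand $V_{k+1}=\operatorname{Tr}(\hat R+\hat\alpha vv^\top)^{2q}$, where $v=\hat Rg$. The terms with one factor $vv^\top$ sum to
$$2q\hat\alpha\,g^\top\hat R^{2q+1}g=2q\alpha\,g^\top\hat R^{2q+1}g+O(g^\top\hat R^{2q}g),$$
because $\varrho|\hat\alpha-\alpha|=o(1)$. A term with $j\ge2$ such factors has the form $\hat\alpha^j\prod_{i\le j}v^\top\hat R^{a_i}v$, with $\sum a_i=2q-j$. By Hölder's inequality, its modulus is at most
$$C|v|^{2j-2}\,v^\top|\hat R|^{2q-j}v\le C\,g^\top(I+\hat R^{2q})g.$$

On averaging over $g$, the terms containing $\hat R^{2q+1}$ cancel, up to the negligible contribution of a bad step. Since $\|F\|\le C_0/n$, we obtain
$$\mathbb E[V_{k+1};\Omega_k']\le(1+C/n)\,\mathbb E[V_k;\Omega_k]+C.$$
As $V_0=O(n)$, these expectations are all $O(n)$. By Markov's inequality, $\mathbb P(\Omega_k',\|R_{k+1}\|>\varrho)=O(n^{-3})$. Summing over $k$ proves that $\mathbb P(\Omega_n)\to1$.

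*Counting eigenvalues.* The matrix $M_0$ is negative definite. On $\Omega_n$, adding $\alpha F$ to $M_k$ changes the sign of no eigenvalue, because $\alpha\|F\|\|R_k\|<1$. Adding $gg^\top$ then multiplies the determinant by $1+g^\top\hat Rg<0$, so it creates exactly one positive eigenvalue. Thus $M_n=\sum_ig_ig_i^\top-zI$ has $n$ positive eigenvalues. This means that $\lambda_{\min}(K)>z$. ∎

## 4. Forward and backward signals of a multi-layer network

### 4.1. Setting

Let $W_l$ be as in Section 2.1, and let $a\sim\mathcal N(0,I_{d_L})$ be independent of them. For an input $x\in\mathbb R^d$, the forward and backward passes are
$$h_0=x,\qquad z_l=W_lh_{l-1},\qquad h_l=\varphi_l(z_l),$$
$$b_L=a,\qquad\delta_l=\psi_l(z_l,b_l),\qquad b_{l-1}=W_l^\dagger\delta_l,$$
where $\psi_l(z,b)=\varphi_l'(z)b$ and functions act entry-wise. The output is $a\cdot h_L/\sqrt{d_L}$.

The parameters are the standard Gaussian entries of the matrices $\sqrt{d_{l-1}}W_l$ and of $a$. There are $p=\sum_ld_ld_{l-1}+d_L$ of them, and the gradient of the output is
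$$g(x)=\bigoplus_{l=1}^L\frac{\delta_l\otimes h_{l-1}}{\sqrt{d_ld_{l-1}}}\ \oplus\ \frac{h_L}{\sqrt{d_L}}.\tag{4.1}$$

**Assumptions 4.1.**

1. Each $\varphi_l$ is Lipschitz and not affine. Its derivative is Lipschitz on each of the intervals delimited by a finite set of points, called kinks.
2. The inputs are i.i.d. $\mathcal N(0,I_d)$, independent of the weights.
3. The number of inputs satisfies $n/p\to\gamma\in(0,\infty)$.

From now on, $\langle\cdot\rangle$ and $\operatorname{Cov}$ refer to the input, at fixed weights. The NTK is $K=(g(x_i)\cdot g(x_j))_{i,j\le n}$, and the Fisher matrix is $F=\langle gg^\top\rangle$.

In the proofs we also use *smooth networks*. They follow the same recursions, with functions $\varphi_l,\psi_l$ that are bounded together with all their derivatives. We ask that $\varphi_l$ be nonconstant and that $\psi_l$ be odd in $b$. No relation between $\varphi_l$ and $\psi_l$ is required.

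### 4.2. The law of one neuron

To layer $l$ we attach four independent centered Gaussian variables: the *frozen* variables $u_l,v_l$ and the *fluctuating* variables $\zeta_l,\eta_l$. Let $\mathsf E$ integrate over the fluctuating variables only, and put
$$\mathsf H_l=\varphi_l(u_l+\zeta_l),\qquad\mathsf D_l=\psi_l(u_l+\zeta_l,v_l+\eta_l).$$
The variances are given by $u_1=\eta_L=0$, $\mathbb E\zeta_1^2=\mathbb Ev_L^2=1$, and
$$\mathbb Eu_{l+1}^2=\mathbb E(\mathsf E\mathsf H_l)^2,\qquad\mathbb E\zeta_{l+1}^2=\mathbb E(\mathsf H_l-\mathsf E\mathsf H_l)^2,$$
$$\mathbb Ev_{l-1}^2=\mathbb E(\mathsf E\mathsf D_l)^2,\qquad\mathbb E\eta_{l-1}^2=\mathbb E(\mathsf D_l-\mathsf E\mathsf D_l)^2.$$
All the $\zeta_l$ have positive variance. The next lemma is the known gradient independence property [Yan20]. We include its short proof.

**Lemma 4.2.** *Take a fixed number $r$ of independent inputs, in the original network or in a smooth one. The empirical law over $i$ of $(z_{l,i}^j,b_{l,i}^j)_{j\le r}$ converges in probability, in quadratic Wasserstein distance, to the law of $(u_l+\zeta_l^j,v_l+\eta_l^j)_{j\le r}$. Here $(\zeta_l^j,\eta_l^j)$ are independent copies of $(\zeta_l,\eta_l)$.*

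*Proof.* Arrange the signals $z_l,h_l,\delta_l$ in matrices $Z_l,H_l,\Delta_l$ with $r$ columns. Given $H_{l-1}$, the rows of $Z_l$ are i.i.d. Gaussian. The forward statement follows from the law of large numbers.

Condition on all forward signals, and let $\Pi_l$ project onto the columns of $H_{l-1}$. Then $W_l=W_l\Pi_l+W_l'(I-\Pi_l)$, with fresh independent copies $W_l'$, and $\Delta_l$ does not depend on $W_l'$.

The matrix $Z_l^\top\Delta_l/d$ is an odd, $O(d^{-1/2})$-Lipschitz function of $a$, so it tends to zero. As $H_{l-1}^\top H_{l-1}/d$ has an invertible limit, the matrix
$$\Pi_lW_l^\top\Delta_l=H_{l-1}(H_{l-1}^\top H_{l-1})^{-1}Z_l^\top\Delta_l$$
has norm $o(\sqrt d)$. So does $\Pi_lW_l'^\top\Delta_l$. Hence $W_l^\dagger\Delta_l=W_l'^\dagger\Delta_l+o(\sqrt d)$. The rows of the main term are conditionally i.i.d. Gaussian, with covariance $\Delta_l^\top\Delta_l/d_l$. We conclude by backward induction, since $\psi_l$ has linear growth and is continuous away from the kinks. ∎

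For a smooth network, $z_l$ and $b_l$ are $C$-Lipschitz in $x$. Their averages over $r$ inputs are within $O(\sqrt{d/r})$ of their means. Letting $r\to\infty$, we see that
$$\text{the empirical law of }(\langle z_{l,i}\rangle,\langle b_{l,i}\rangle)\text{ converges to the law of }(u_l,v_l).\tag{4.2}$$
The case $r=2$ shows that the $2\times2$ matrix of normalized traces of the covariances of $z_l$ and $b_l$ converges to $\Sigma_l=\operatorname{diag}(\mathbb E\zeta_l^2,\mathbb E\eta_l^2)$.

### 4.3. Linearization of the covariance

We isolate the Hermite components of degree one in the fluctuating variables:
$$\mathsf H_l-\mathsf E\mathsf H_l=\mathfrak a_l\zeta_l+\rho_l,\qquad \mathsf D_l-\mathsf E\mathsf D_l=\mathfrak b_l\zeta_l+\mathfrak c_l\eta_l+\rho_l'.\tag{4.3}$$
Here $\mathfrak a_l=\mathsf E\varphi_l'$, $\mathfrak b_l=\mathsf E[\zeta_l\mathsf D_l]/\mathbb E\zeta_l^2$ and $\mathfrak c_l=\mathsf E\,\partial_b\psi_l$. Let $\Xi_l$ be the $2\times2$ covariance of the residuals $(\rho_l,\rho_l')$ under $\mathsf E$. These four objects are functions of $(u_l,v_l)$.

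Given frozen values $(u_{l,i},v_{l,i})$ for every neuron, the coefficients become diagonal matrices. The associated *linear network* is
$$\tilde h_0=x,\qquad\tilde h_l=\mathfrak a_lW_l\tilde h_{l-1}+\tilde\rho_l,\qquad \tilde\delta_l=\mathfrak b_lW_l\tilde h_{l-1}+\mathfrak c_lW_{l+1}^\dagger\tilde\delta_{l+1}+\tilde\rho_l',\tag{4.4}$$
without the term in $\mathfrak c_l$ when $l=L$. The noises are $(\tilde\rho_{l,i},\tilde\rho_{l,i}')=\Xi_l(u_{l,i},v_{l,i})^{1/2}G_{l,i}$, with independent standard Gaussian vectors $G_{l,i}\in\mathbb R^2$.

**Theorem 4.3.** *Consider a smooth network, and take $(\langle z_{l,i}\rangle,\langle b_{l,i}\rangle)$ as frozen values. Let $Y=(h_{l-1},\delta_l)_{l\le L}$ and $\tilde Y=(\tilde h_{l-1},\tilde\delta_l)_{l\le L}$. Then, in probability,*
$$d^{-1}\|\operatorname{Cov}Y-\operatorname{Cov}\tilde Y\|_F^2\to0.$$

*Proof.* Passing to subsequences, we fix weights for which Lemma 2.1 and the conclusions of Section 4.2 hold.

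*Jacobians.* The Jacobian of $z_l$ with respect to $x$ is the word $W_l\operatorname{diag}(\varphi_{l-1}')\cdots W_1$, whose defect is zero. The Jacobian of $b_l$ is the sum over $k>l$ of the words
$$W_{l+1}^\dagger\operatorname{diag}(\partial_b\psi_{l+1})\cdots W_k^\dagger\operatorname{diag}(\partial_z\psi_k)\,W_k\operatorname{diag}(\varphi'_{k-1})\cdots W_1.$$
Such a word has defect $|\operatorname{tr}\operatorname{diag}(\partial_z\psi_k)|$. This tends to zero in probability by Lemma 4.2, because $\partial_z\psi_k$ is odd in $b$. All the diagonal factors are bounded, and $C$-Lipschitz in $x$ in Frobenius norm.

*One neuron at fixed weights.* Fix $l$. Let $\xi^1,\xi^2$ be the centered versions of $z_l,b_l$, with Jacobians $J^1,J^2$, and put $\xi_i=(\xi_i^1,\xi_i^2)$. Define the $2\times2$ matrices $S_i$ by
$$S_i^{\alpha\beta}(x)=\int_0^1\mathbb E_{x'}\big(J^\alpha(x_\tau)J^\beta(x)^\top\big)_{ii}\,d\tau.$$
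By Corollary 2.2(1), we may replace these diagonal entries by the normalized trace, in quadratic mean. That trace has variance $O(1/d)$ by the Poincaré inequality. By (2.1), its mean integrates to $\operatorname{tr}\operatorname{Cov}(\xi^\alpha,\xi^\beta)$. Hence
$$\sum_i\langle\|S_i-\Sigma_l\|^2\rangle=o(d).\tag{4.5}$$

Let $N\sim\mathcal N(0,\Sigma_l)$, and let $U$ be a $C^2$ function with $\|\nabla^2U(\xi)\|\le C(1+|\xi|)$. Differentiate $\mathbb E\langle U(\sqrt t\,\xi_i+\sqrt{1-t}\,N)\rangle$ in $t$, and use (2.1). This gives
$$|\langle U(\xi_i)\rangle-\mathbb EU(N)|\le C\langle\|S_i-\Sigma_l\|^2\rangle^{1/2}.\tag{4.6}$$

*The residuals are white.* Let $r_i$ be either of the two residuals in (4.3) at neuron $i$, seen as a function of the fluctuating variables. Let $r$ be the vector with entries $r_i(\xi_i)$. We have $\mathbb Er_i(N)=0$ and $\mathbb E\nabla r_i(N)=0$. The vector field
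$$f_i(\xi)=\int_0^1\mathbb E\,\nabla r_i(\tau\xi+\sqrt{1-\tau^2}N)\,d\tau$$
is bounded with bounded derivatives. It satisfies $\mathbb Ef_i(N)=0$ and Stein's equation $r_i=\xi\cdot f_i-\operatorname{Tr}(\Sigma_l\nabla f_i)$.

Let $\hat r$ be another residual vector, from any layer, and let $\hat J^\beta$ be the Jacobians of that layer. Applying (2.1) to the term $\xi_i\cdot f_i$, we find
$$\operatorname{Cov}(r,\hat r)=\operatorname{Cov}(e,\hat r)+\sum_{\alpha,\beta}\int_0^1\big\langle\operatorname{diag}(f^\alpha)\,J^\alpha(x_\tau)\hat J^\beta(x)^\top\operatorname{diag}(\partial_\beta\hat r)\big\rangle\,d\tau,$$
where $e_i=\sum_{\alpha,\beta}(S_i-\Sigma_l)^{\alpha\beta}\partial_\beta f_i^\alpha$. The first term has squared Frobenius norm $o(d)$, by (2.2) and (4.5).

The integrand is a finite sum of terms $\langle DAD'\rangle$, with $A$ as in Corollary 2.2. Using two independent copies of $(x,x')$, marked by subscripts,
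$$\|\langle DA^\circ D'\rangle\|_F^2=\big\langle\operatorname{Tr}\big(D_2D_1A_1^\circ D_1'D_2'A_2^{\circ\top}\big)\big\rangle.$$
The variable $\operatorname{tr}(D_1D_2)$ has variance $O(1/d)$. Its mean is $d_l^{-1}\sum_i\langle f_i^\alpha(\xi_i)\rangle^2$, which tends to zero by (4.5) and (4.6). Likewise $\operatorname{tr}(D_1'D_2')\to0$. By Corollary 2.2(2), the last display is $o(d)$.

It follows that, up to $o(\sqrt d)$ in Frobenius norm, $\operatorname{Cov}(r,\hat r)$ vanishes for distinct layers and is diagonal within a layer. By (4.6), the diagonal entries are those of $\Xi_l$, with the same accuracy.

Finally, $\operatorname{Cov}(r,x)=\sum_\beta\langle\operatorname{diag}(\partial_\beta r)J^\beta\rangle$ is a sum of terms $\langle D'X\rangle$, where $X$ is a word. Lemma 2.1(2) gives
$$\|\langle D'X\rangle\|_F^2=\langle\operatorname{Tr}(D_2'D_1'X_1X_2^\top)\rangle=o(d).$$

*Conclusion.* The centered signals of the network satisfy (4.4) exactly, with the centered residual vectors in place of the noises. This linear system has a bounded solution map. We have shown that the two families of inputs to it have the same covariance, up to $o(\sqrt d)$ in Frobenius norm. ∎

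## 5. Limiting spectrum of the Fisher matrix

### 5.1. The tensor model

Consider the linear network (4.4), with frozen values drawn independently from the laws of $(u_l,v_l)$. Let $G=(x,(G_{l,i}))$, a standard Gaussian vector of dimension $O(d)$. Solving (4.4) gives explicit matrices $A_l,B_l$ such that $\tilde\delta_l=A_lG$ and $\tilde h_{l-1}=B_lG$. On symmetric tensors, define
$$\mathbf X=\sum_{l=1}^L\frac p{d_ld_{l-1}}\big(A_l^\top A_l\otimes B_l^\top B_l+B_l^\top B_l\otimes A_l^\top A_l\big).\tag{5.1}$$
This operator has rank at most $p$. Let $\tilde\mu$ be the empirical distribution of its $p$ largest eigenvalues. Let $\tilde\mu_2$ be its spectral measure, averaged over an orthonormal basis of the symmetric tensors in the input coordinates.

Let $\mathcal H_k$ be the span of the Hermite polynomials of degree $k$ in $x$, and let $\Pi_k$ be the orthogonal projection onto it. The operator $\mathbb K$ is defined from $g$ as in Section 3.1.

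**Theorem 5.1.** *Under Assumptions 4.1, there are deterministic probability measures $\mu$ and $\mu_2$ such that, weakly in probability:*

1. *$\tilde\mu$ and $\mu_{pF}$ both converge to $\mu$;*
2. *$\tilde\mu_2$ and the spectral measure of $p\mathbb K$, averaged over an orthonormal basis of $\mathcal H_2$, both converge to $\mu_2$.*

*Proof.* Define $\Phi:\mathbb R^p\to L^2$ by $\Phi\theta=\sqrt p\,g\cdot\theta$. Then $\Phi^*\Phi=pF$ and $\Phi\Phi^*=p\mathbb K$. Define $\tilde\Phi$ in the same way, with $\tilde\delta_l\otimes\tilde h_{l-1}$ minus its mean in (4.1), and zero as last component.

Identify the quadratic form $G^\top SG-\operatorname{Tr}S$ with the symmetric tensor $\sqrt2S$. This is an isometry, under which $\tilde\Phi\tilde\Phi^*$ becomes $\mathbf X$.

All the measures in the statement have first moments bounded in probability. So it is enough to study, for $\chi(t)=(1+\kappa t)^{-1}-1$ and $\kappa>0$, the pair
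$$\mathcal T(\Phi)=p^{-1}\big(\operatorname{Tr}\chi(\Phi\Phi^*),\ \operatorname{Tr}\Pi_2\chi(\Phi\Phi^*)\big).$$
The resolvent identity gives
$$|\mathcal T(\Phi)-\mathcal T(\Phi')|\le C\min\big(p^{-1}\operatorname{rank}(\Phi-\Phi'),\ p^{-1/2}\|\Phi-\Phi'\|_F\big).\tag{5.2}$$

*Smooth networks.* In (4.1), center $\delta_l$ and $h_{l-1}$, center their tensor product, and replace the last component by zero. The resulting operator $\Phi^\circ$ differs from $\Phi$ by an operator of rank $O(d)$.

Build $\tilde\Phi$ for the moment with the frozen values of Theorem 4.3. The matrix $\Phi^{\circ*}\Phi^\circ$ and the operator $\Pi_2\Phi^\circ$ are given by blocks of the covariance of $(Y-\langle Y\rangle)^{\otimes2}$, since $x$ is a part of $Y$. By Lemma 2.3 and Theorem 4.3, they are bounded in spectral norm, and they agree with $\tilde\Phi^*\tilde\Phi$ and $\Pi_2\tilde\Phi$ up to $o(d)$ in Frobenius norm. Approximating $\chi$ by polynomials, we get $\mathcal T(\Phi)-\mathcal T(\tilde\Phi)\to0$.

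The moments of $\tilde\mu$ and $\tilde\mu_2$ are obtained by expanding (5.1). The trace of $A\otimes B$, compressed to symmetric tensors, is $\frac12(\operatorname{Tr}A\operatorname{Tr}B+\operatorname{Tr}AB)$, and the second term is $O(d)$. By Lemma 2.1(1), the moments converge, and their limits depend only on the limiting empirical laws of the frozen values. By (4.2), independent frozen values give the same limits. This proves the theorem for smooth networks.

*General activations.* Let $k_\varepsilon$ be a smooth mollifier supported in $[-\varepsilon,\varepsilon]$. Consider the smooth network
$$\varphi_l^\varepsilon=\varepsilon^{-1}\tanh(\varepsilon\,\varphi_l*k_\varepsilon),\qquad \psi_l^\varepsilon(z,b)=(\varphi_l'*k_\varepsilon)(z)\,\varepsilon^{-1}\tanh(\varepsilon b).$$
Call a quantity *small* if it vanishes in probability when $d\to\infty$ and then $\varepsilon\to0$. By (5.2), it suffices to show that $p^{-1}\|\Phi-\Phi^\varepsilon\|_F^2$ and $p^{-1}\|\tilde\Phi-\tilde\Phi^\varepsilon\|_F^2$ are small.

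The $\varphi_l^\varepsilon$ are uniformly Lipschitz and converge locally uniformly. By Lemma 4.2 and induction, $|z_l-z_l^\varepsilon|^2/d$ and $|h_l-h_l^\varepsilon|^2/d$ are small. The entries of $\varphi_l'(z_l)-(\varphi_l'*k_\varepsilon)(z_l^\varepsilon)$ are bounded. They are small outside a small proportion of indices, because the limit law of $z_{l,i}$ does not charge the kinks. The $b_{l,i}^2$ are uniformly integrable under the empirical law, so backward induction shows that $|\delta_l-\delta_l^\varepsilon|^2/d$ is small. Since $|g|+|g^\varepsilon|\le C(1+|x|/\sqrt d)$, the quantity $p^{-1}\|\Phi-\Phi^\varepsilon\|_F^2=\langle|g-g^\varepsilon|^2\rangle$ is small.

For the linear networks, realize the variables of Section 4.2 as multiples of the same standard Gaussian variables. By induction and dominated convergence, their variances converge as $\varepsilon\to0$, and $\mathsf H_l^\varepsilon,\mathsf D_l^\varepsilon$ converge in $L^2$. Hence so do $\mathfrak a_l^\varepsilon,\mathfrak b_l^\varepsilon,\mathfrak c_l^\varepsilon$ and $(\Xi_l^\varepsilon)^{1/2}$.

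Each block of $A_l$ or $B_l$ is a sum of products of letters and diagonal matrices. In each product, all the diagonal factors are bounded uniformly in $\varepsilon$, except at most one, which comes from $\mathfrak b_k$ or from the second row of $\Xi_k^{1/2}$. Truncating that factor and telescoping shows that $\|A_l-A_l^\varepsilon\|_F^2/d$ and $\|B_l-B_l^\varepsilon\|_F^2/d$ are small. This gives the claim for $\tilde\Phi$. ∎

### 5.2. Absence of an atom at zero

**Proposition 5.2.** *Under Assumptions 4.1, $\mu(\{0\})=0$.*

*Proof.* We first check that $\Xi_l$ is almost surely invertible. The residual $\rho_l$ is nonzero because $\varphi_l$ is not affine.

For $l<L$, backward induction shows that $\mathbb E\eta_l^2>0$. Thus $\rho_l'$ contains the nonzero term $\eta_l(\varphi_l'-\mathfrak c_l)$, which is orthogonal to all functions of $\zeta_l$.

For $l=L$ we have $v_L\ne0$. If $\rho_L'$ were a multiple of $\rho_L$, then $\varphi_L'(z)=c_0+c_1z+c_2\varphi_L(z)$ almost everywhere. All Lipschitz solutions of such an equation are affine, which is excluded.

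Let now $\rho_l^\circ$ be the part of $\tilde\rho_l'$ orthogonal to $\tilde\rho_l$, and let $\delta^\circ$ solve
$$\delta_l^\circ=\mathfrak c_lW_{l+1}^\dagger\delta_{l+1}^\circ+\rho_l^\circ.$$
The vector $\delta^\circ$ is centered and independent of $(\tilde h,\tilde\delta-\delta^\circ)$. Hence the covariance of $(\tilde\delta_l\otimes\tilde h_{l-1})_l$ dominates that of $(\delta_l^\circ\otimes\tilde h_{l-1})_l$. The latter is a principal submatrix of $\operatorname{Cov}\delta^\circ\otimes\operatorname{Cov}\tilde h$.

The vectors $\rho^\circ$ and $(x,\tilde\rho_1,\dots,\tilde\rho_{L-1})$ are the images of $\delta^\circ$ and $\tilde h$ under invertible matrices of bounded norm. They have independent coordinates, whose variances are almost surely positive and have laws that do not depend on $d$.

Given $\varepsilon>0$, there is therefore $c>0$ such that $\operatorname{Cov}\delta^\circ$ and $\operatorname{Cov}\tilde h$ both dominate $cI$, after adding positive semi-definite matrices of rank at most $\varepsilon d$. Their tensor product dominates $c^2I$ after a perturbation of rank at most $C\varepsilon d^2$. So do its principal submatrices. It follows that $\mu(\{0\})\le C\varepsilon$. ∎

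## 6. The Neural Tangent Kernel

### 6.1. Concentration of the gradients

For ReLU the map $x\mapsto g(x)$ is discontinuous. The weak hypothesis of Section 3 still holds.

**Lemma 6.1.** *Almost surely in the weights, there is a set $\mathcal G$ of inputs, of overwhelming probability, such that $g\mathbf 1_{\mathcal G}$ satisfies Assumptions 3.1(1) and (2) with $c=1/15$.*

*Proof.* We may assume that $\|W_l\|\le C$ and $|a|\le C\sqrt d$. Let $\mathcal G$ be the set of inputs such that $|x|\le2\sqrt d$ and, for every $l$:

- all entries of $b_l$ are at most $\log d$ in absolute value;
- at most $Cd^{2/3}$ entries of $z_l$ lie within $d^{-1/3}$ of a kink.

Given $x$ and the $W_k$, the entries of $b_l$ are centered Gaussian with bounded variance. Given $h_{l-1}$, the entries of $z_l$ are i.i.d. Gaussian. By induction, their variance stays in a compact subset of $(0,\infty)$ w.o.p. Gaussian and binomial tail bounds show that $x\in\mathcal G$ w.o.p., jointly in the input and the weights. By Markov's inequality and the Borel–Cantelli lemma, the same holds conditionally on almost every sequence of weights. On $\mathcal G$ we have $|g|\le C$.

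Let $x,x'\in\mathcal G$ with $|x-x'|\le\log d$. Then $|z_l-z_l'|\le C\log d$, so a kink separates $z_{l,i}$ from $z_{l,i}'$ for at most $Cd^{2/3}\log^2d$ indices. This gives successively
$$|\varphi_l'(z_l)-\varphi_l'(z_l')|\le Cd^{1/3}\log d,\qquad|\delta_l-\delta_l'|\le Cd^{1/3}\log^2d,\qquad|g(x)-g(x')|\le Cd^{-1/6}\log^2d.$$

Let $\|A\|\le1$, and let $M$ be a median of $g^\top Ag$. The sets $\mathcal G\cap\{g^\top Ag\le M\}$ and $\mathcal G\cap\{g^\top Ag\ge M\}$ have probability at least $1/3$. By Gaussian concentration, $x$ lies within $\log d$ of both w.o.p. Thus $|g^\top Ag-M|\le Cd^{-1/6}\log^2d$ w.o.p. Boundedness lets us replace $M$ by the mean of $g^\top Ag\,\mathbf 1_{\mathcal G}$. Since $n\asymp d^2$, the lemma follows. ∎

### 6.2. Limiting spectrum and consequences

Let $\mu,\mu_2$ be the measures of Theorem 5.1, and let $\Lambda,\Gamma,m_\lambda$ be defined from $\mu$ as in (3.1).

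**Theorem 6.2.** *Under Assumptions 4.1, at any depth $L$, the following limits hold in probability.*

1. *$\mu_K$ converges weakly to the measure $\nu$ such that $\int(t+\lambda)^{-1}\nu(dt)=m_\lambda$ for all $\lambda>0$.*
2. *The smallest eigenvalue converges to the left edge of $\nu$:*
$$\lambda_{\min}(K)\longrightarrow\sup_{m>0}\Big(\int\frac{t\,\mu(dt)}{1+\gamma mt}-\frac1m\Big).$$
*This limit is positive if and only if $\gamma<1$.*

*Proof.* Replacing $g$ by $g\mathbf 1_{\mathcal G}$ leaves $K$ unchanged w.o.p. It changes $\Phi$ by $O(n^{-D})$ in Frobenius norm, for every $D$. By Theorem 5.1 and Lemma 6.1, every subsequence has a further subsequence along which Assumptions 3.1 hold for almost all weights. We apply Proposition 3.2 and Theorem 3.4 conditionally on the weights. The last assertion follows from (3.2) and Proposition 5.2. ∎

In terms of free convolution, (1) says that the spectral distribution of the rescaled empirical Fisher matrix $\frac pn\sum_ig(x_i)g(x_i)^\top$ converges to $\mathrm{MP}(1/\gamma)\boxtimes\mu$, where $\mathrm{MP}$ is the Marčenko–Pastur law. By (2), when $\gamma<1$ the linearized network fits every label vector $y$ with a parameter increment of norm at most $C|y|$.

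We end with the ridge regression of Section 3.1 on the features (4.1). The target is a finite sum $f_*=\sum_{k\ge1}f_k$, independent of the weights. The $f_k$ are independent centered isotropic Gaussian elements of $\mathcal H_k$, with $\mathbb E\|f_k\|_{L^2}^2=w_k$ fixed.

**Theorem 6.3.** *Under Assumptions 4.1, suppose that the activations are monotone. For $\lambda>0$, the expected test error given the weights converges in probability to*
$$\frac1{1-\Gamma(m_\lambda)}\Big(\sigma^2+w_2\int\frac{\mu_2(dt)}{(1+\gamma m_\lambda t)^2}+\sum_{k\ge3}w_k\Big).$$
*If $\sigma>0$, this expression diverges as $\lambda\to0$ if and only if $\gamma=1$.*

*Proof.* The labels have bounded fourth moments, by hypercontractivity. The truncation to $\mathcal G$ is negligible, because $|\hat\theta|^2\le|y|^2/\lambda$. By Proposition 3.3 and isotropy, it remains to find the limits of
$$\beta_k=\frac{\operatorname{Tr}\Pi_k(I+nm_\lambda\mathbb K)^{-2}}{\dim\mathcal H_k}.$$
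For $k\ge3$ we have $\operatorname{rank}\mathbb K\le p=o(\dim\mathcal H_k)$, so $\beta_k\to1$. For $k=2$ we use Theorem 5.1(2).

For $k=1$, Lemma 4.2 gives
$$\delta_1(x)\cdot\delta_1(x')/d_1\longrightarrow\mathbb E(\mathsf E\mathsf D_1)^2=\prod_l\mathbb E\mathfrak c_l^2,$$
which is positive by monotonicity. Hence $|\langle\delta_1\rangle|^2\asymp d$, and the bounded variable $U=\delta_1\cdot\langle\delta_1\rangle/|\langle\delta_1\rangle|^2$ tends to $1$ in probability.

The first-layer parameter $\theta=\sqrt{d_0d_1}\,\langle\delta_1\rangle\otimes e_j/|\langle\delta_1\rangle|^2$ satisfies $g\cdot\theta=Ux_j$ and $|\theta|^2=O(d)$, where $x_j$ denotes the $j$-th coordinate of the input. Therefore, uniformly in $j$,
$$(x_j,(I+nm_\lambda\mathbb K)^{-1}x_j)_{L^2}=\min_\theta\Big(\|x_j-g\cdot\theta\|_{L^2}^2+\frac{|\theta|^2}{nm_\lambda}\Big)\longrightarrow0.$$
This proves that $\beta_1\to0$.

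Finally, $m_\lambda$ solves $1=\lambda m+\int\frac{mt}{1+\gamma mt}\mu(dt)$, and $\mu(\{0\})=0$. If $\gamma<1$, then $m_\lambda$ has a finite limit $m_0$ as $\lambda\to0$, and
$$\Gamma(m_0)<\int\frac{m_0t}{1+\gamma m_0t}\,\mu(dt)=1.$$
If $\gamma\ge1$, then $m_\lambda\to\infty$ and $\Gamma(m_\lambda)\to1/\gamma$. ∎
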